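# Undecidability of the Fine-Grained Complexity of Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the optimal running time of a conjunctive query can be determined from the query and the sizes of its relations. Width measures give upper bounds on the exponent of this running time, and it has been open whether some measure gives its exact value. We show that no computable measure does, unless the question is trivial: either every Boolean conjunctive query can be evaluated in almost linear time, or it is undecidable whether two queries with cardinality constraints have the same optimal exponent. The same dichotomy holds for counting solutions. The result applies to arbitrary algorithms and assumes nothing about the value of any particular exponent. One step of the proof resembles the elimination of quantified components that underlies quantified star size. We finally show that, even if all relations share one size bound, it is undecidable whether the entropic width of a query equals its submodular width.

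## 1 Introduction

For a fixed conjunctive query (CQ), deciding whether there is a solution and counting the solutions both take polynomial time. The degree of the polynomial depends on the query and on the relative sizes of its relations. As is usual since the work of Atserias, Grohe and Marx [5], we describe these sizes by *cardinality constraints*: each relation $R$ has at most $n^{c(R)}$ tuples. The *exponent* of the query is the infimum of all $t$ for which time $O(n^t)$ suffices. Determining this exponent for every query is a central open problem of database theory, see e.g. [1, 3, 6].

Upper bounds come from width measures. Marx introduced submodular width [14]. Abo Khamis, Ngo and Suciu extended it to cardinality and degree constraints, showed that it can be computed by finitely many linear programs, and gave an algorithm that attains it [2]. Fast matrix multiplication leads to a smaller measure [1]. A further refinement is entropic width, which was recently separated from submodular width [12]. One may hope that this sequence of refinements ends in a measure that is exactly right.

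The evidence for this hope consists of conditional lower bounds. Fan, Koutris and Zhao match submodular width on several classes of queries by embedding cliques [9], but there are small queries for which the two bounds do not meet [6]. Moreover, several standard hypotheses were refuted in 2026, among them the 3SUM and APSP hypotheses (see [6]) and the hyperclique hypothesis [4, 10]. We therefore look for an answer that holds whatever the true exponents are.

One step of our proof resembles the work of Durand and Mengel on *quantified star size* [8]. They eliminate a connected component of quantified variables by replacing it with one relation on its boundary. To bound the cost, they use a duality: if the boundary has no large independent set, then it has a small edge cover. They apply this duality to the hypergraph of the query. We apply a similar one to a hypergraph formed by the *tuples* that satisfy a component. A small cover then lets us shrink the instance, and it turns out to be undecidable whether a small cover always exists.

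### Overview of the results

**Comparing exponents.** Our main result, Theorem 6.1, says that exactly one of the following holds:

- Every Boolean CQ can be evaluated in time $O(N^{1+\delta})$ for every $\delta>0$, where $N$ is the size of the database.
- It is undecidable whether two CQs with cardinality constraints have the same exponent.

The same holds for counting. In the first case, $k$-cliques could be detected in time $O(n^{2+\delta})$ for every fixed $k$. In the second case, no computable rational-valued measure gives the exponent.

**Channels.** We construct components with two boundary variables, which we call channels. Some channels can pass a value from a domain of size $n$ from one side to the other. Others can always be cut at only $n^{1-\varepsilon}$ values. If we insert a channel into every edge of a suitable query, then the first kind preserves the exponent and the second kind lowers it. This argument does not require knowing the exponent.

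The undecidability comes from theorems of Kühne and Yashfe [11] and of Yashfe [16] on approximate representations of matroids. Matroids have long been encoded in communication networks [7], and network coding is undecidable [13]. In those settings one may prescribe which variables determine which others. Cardinality constraints only bound entropies from above, and the two ends of a channel supply just two lower bounds. Our main technical step is to show that these two suffice.

**Relations of equal size.** Theorem 6.1 needs different size bounds for different relations. For a common size bound we do not settle the question about running times. We do prove that entropic width cannot be computed exactly in that case.

## 2 Preliminaries

**Queries and exponents.** A *sized query* $\Phi=(\varphi,c)$ consists of a conjunction $\varphi$ of atoms with distinct relation symbols and a positive rational $c(R)$ for each atom $R$. Every atom has at least one variable. We write $c_{\max}$ for the largest $c(R)$. For an integer $n\ge2$, an *$n$-instance* is a database with $|R|\le n^{c(R)}$ for all $R$. A *solution* is an assignment to all variables that satisfies all atoms.

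We treat two problems at once. To *evaluate* a query means either, throughout the paper, to decide whether it has a solution or, throughout the paper, to count its solutions.

**Definition 2.1.** The *exponent* $\operatorname{ex}(\Phi)$ is the infimum of all $t\ge c_{\max}$ such that some algorithm, given $n$ and an $n$-instance, evaluates $\Phi$ in time $O(n^t)$. We say that *evaluation is almost linear* if for every CQ and every $\delta>0$ some algorithm evaluates the query on all databases with $N$ tuples in time $O(N^{1+\delta})$.

The condition $t\ge c_{\max}$ charges for reading the input. Algorithms run on a RAM with words of logarithmic length and may depend on the query, which is fixed. The notation $\tilde O$ hides polylogarithmic factors.

**Hypergraphs.** A set of vertices is *independent* if no edge contains two of them. An *edge cover* is a set of edges whose union contains all vertices. The hypergraph of a query has the variables as vertices and one edge for each atom.

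**Entropy.** A *polymatroid* on a finite set is a monotone submodular set function $h$ with $h(\emptyset)=0$. We write unions by juxtaposition and set
$$h(U\mid V)=h(UV)-h(V),\qquad I(U;V\mid W)=h(U\mid W)-h(U\mid VW).$$
We say that $V$ *determines* $U$ if $h(U\mid V)=0$.

A polymatroid is *almost entropic* if it is a limit of joint entropy functions of finitely valued random variables. The almost entropic polymatroids form a closed convex cone [17]. This class is closed under restriction. It is also closed under passing to $h(\cdot\mid V)$, because a conditional entropy function is a convex combination of entropy functions.

**Matroids.** See [15] for background. Our matroids $M=(E,r)$ have no loops and have rank $\rho\ge2$. We call $M$ *almost entropic* if $r$ is. We call $M$ *almost multilinear* if for every $\eta>0$ there are an integer $k\geq 1$ and subspaces $(W_e)_{e\in E}$ of a vector space over some field with
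$$\Big|\dim\sum_{e\in S}W_e-k\,r(S)\Big|\le\eta k\qquad\text{for all }S\subseteq E.\tag{1}$$

The field may be taken to be finite. Indeed, write spanning vectors of the $W_e$ as the rows of one matrix. Consider the ring generated by its entries and the inverses of its nonzero minors. The quotient by a maximal ideal is a finite field, and passing to it preserves all ranks. Almost multilinear matroids are almost entropic [16].

We use the following result as a black box. Part (a) is due to Kühne and Yashfe [11]. Part (b) is what Yashfe shows in the proof of [16, Theorem 1]. The matroids in question have rank 3.

**Theorem 2.2 ([11, 16]).** *There are a finitely presented group with undecidable word problem and an algorithm that maps each word $w$ in its generators to a finite family $\mathcal F_w$ of matroids such that:*

*(a) if $w\ne1$, then some member of $\mathcal F_w$ is almost multilinear;*

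*(b) if $w=1$, then no member of $\mathcal F_w$ is almost entropic.*

**Observation 2.3.** *Let $f$ be a polymatroid on $E$ with $f\le r$ and $f(B)=\rho$ for every basis $B$ of $M$. Then $f=r$.*

*Proof.* Let $J$ be a maximal independent subset of $S\subseteq E$, and let $B\supseteq J$ be a basis. Then $f(S)\ge f(J)\ge f(B)-f(B\setminus J)\ge|J|=r(S)$. ◀

## 3 Channels

In this section we introduce the components that we will eliminate, together with the version of star size that governs their cost.

**Definition 3.1.** A *channel* $K$ is a sized query whose variables are two *terminals* $a,b$ and two disjoint nonempty sets $X,Y$ of further variables. It has atoms $A(a,X)$ and $B(Y,b)$ with $c(A)=c(B)=1$. All other atoms are called *inner*. They only use variables from $X\cup Y$ and have $c\le1$, and one of them contains all of $X\cup Y$.

If the terminals are regarded as free and all other variables as quantified, then a channel is a single component in the sense of [8]. Its quantified star size is 2, whatever the inner atoms are. To distinguish between channels we have to look at the data.

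Fix an $n$-instance, and let $\Gamma$ be the set of assignments to $X\cup Y$ that satisfy the inner atoms. Then $|\Gamma|\le n$, and we can compute $\Gamma$ in time $\tilde O(n)$ by filtering the relation on $X\cup Y$. The *fibre hypergraph* has vertex set $\Gamma$. Its edges are the classes of tuples that agree on $X$ and the classes of tuples that agree on $Y$.

**Definition 3.2.** The *star size* of an instance of a channel is the maximum size of an independent set in its fibre hypergraph.

A channel is *narrow* if there is an $\varepsilon>0$ such that, for all $n\geq 2$, all $n$-instances have star size at most $n^{1-\varepsilon}$.

A channel is *transparent* if for every $\eta>0$ there is an algorithm that, given $n$, computes in time $\tilde O(n)$ an $n'$-instance with $n\le n'=O(n^{1+\eta})$ and the following property: it has exactly $n$ solutions, one with $a=b=j$ for each $j\in[n]$.

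**Example 3.3.** The channel $A(a,x)\wedge R(x,y)\wedge B(y,b)$ with $c(R)=1$ is transparent. It becomes narrow if we add an atom $R'(y)$ with $c(R')=1/2$.

Eliminating $X\cup Y$ leaves a matrix $W$, where $W[u,v]$ is the number of solutions with $a=u$ and $b=v$. Its rows and columns are indexed by the at most $n$ values of $a$ in $A$ and of $b$ in $B$, respectively. The next lemma is our counterpart of the elimination step in [8].

**Lemma 3.4.** *For an $n$-instance of star size $s$ there is a factorization $W=W'W''$ into nonnegative integer matrices with inner dimension at most $2s$. After preprocessing in time $\tilde O(n)$, the products $\mathbf vW'$ and $W''\mathbf v$ can be computed for any vector $\mathbf v$ with $O(n)$ arithmetic operations.*

*Proof.* Greedily compute an inclusion-maximal independent set $\Theta$ of the fibre hypergraph. Let $U$ and $V$ be its projections to $X$ and to $Y$. By maximality, every tuple of $\Gamma$ has its $X$-part in $U$ or its $Y$-part in $V$. So the corresponding fibres form an edge cover of size $2|\Theta|\le2s$.

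Let $\Gamma_1$ consist of the tuples of $\Gamma$ with $X$-part in $U$, and let $\Gamma_2=\Gamma\setminus\Gamma_1$. View all relations as 0-1 matrices, where $\Gamma_1$ has rows $U$ and $\Gamma_2$ has columns $V$. Write $A_U$ for the columns of $A$ in $U$ and $B_V$ for the rows of $B$ in $V$. Then
$$W=A\Gamma B=A_U(\Gamma_1B)+(A\Gamma_2)B_V=\begin{pmatrix}A_U&A\Gamma_2\end{pmatrix}\begin{pmatrix}\Gamma_1B\\B_V\end{pmatrix}.$$
Each of $A,B,\Gamma_1,\Gamma_2$ has at most $n$ nonzero entries. We multiply a vector by them one at a time and never form their products. ◀

## 4 The complexity of networks

In this section we show how channels change exponents. We use the familiar normal form of tensor networks, in which every variable links two tables.

Let $G$ be a simple graph with at least one edge, without isolated vertices and with maximum degree $\Delta(G)$. The sized query $\Phi_G$ has one variable for each edge $f$ of $G$ and a unary atom $D_f(f)$ with $c(D_f)=1$. For each vertex $v$ it has an atom $T_v$ on the edges at $v$, with $c(T_v)=\deg v$. After filtering and renaming values, an $n$-instance is just a family of tables $T_v\subseteq[n]^{\deg v}$.

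For a channel $K$ we define $\Phi_{G,K}$ as follows. Orient the edges of $G$ arbitrarily. For each edge $f=(u,v)$, replace $D_f$ by a fresh copy of $K$ with terminals $a_f,b_f$. Then replace the variable $f$ by $a_f$ in $T_u$ and by $b_f$ in $T_v$. Both queries have $c_{\max}=\Delta(G)$.

**Theorem 4.1.** *Let $K$ be a channel.*

*(a) If $K$ is transparent, then $\operatorname{ex}(\Phi_{G,K})=\operatorname{ex}(\Phi_G)$.*

*(b) If $K$ is narrow and $\operatorname{ex}(\Phi_G)>\Delta(G)$, then $\operatorname{ex}(\Phi_{G,K})<\operatorname{ex}(\Phi_G)$.*

*Proof.* Suppose that all $n$-instances of $K$ have star size at most $n^{1-\varepsilon}$, where $0\le\varepsilon<1$. We first show that
$$\operatorname{ex}(\Phi_{G,K})\le\max\{\Delta(G),\,(1-\varepsilon)\operatorname{ex}(\Phi_G)\}.\tag{2}$$

Given an $n$-instance of $\Phi_{G,K}$, apply Lemma 3.4 to every copy of $K$ to get $W_f=W'_fW''_f$. Discard the tuples of $T_v$ that use a terminal value not occurring in the corresponding relation $A$ or $B$. We can then store $T_v$ as a 0-1 array with $\deg v$ axes, each of length at most $n$. The number of solutions is
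$$\sum_{(a_f,b_f)_f}\ \prod_vT_v\ \prod_fW_f[a_f,b_f].$$

Multiply the axis $a_f$ by $W'_f$ and the axis $b_f$ by $W''_f$, for all $f$, and call the resulting arrays $T'_v$. Each such multiplication treats $O(n^{\deg v-1})$ vectors, so the total time is $\tilde O(n^{\Delta(G)})$. By distributivity, the number of solutions is
$$\sum_{(j_f)_f}\ \prod_vT'_v[(j_f)_{f\ni v}],$$
where each $j_f$ ranges over at most $2n^{1-\varepsilon}$ values. The entries of $T'_v$ are nonnegative integers with $O(\log n)$ bits.

For decision, we replace each $T'_v$ by its support and obtain one instance of $\Phi_G$ with parameter $O(n^{1-\varepsilon})$. For counting, we write each $T'_v$ in binary as a weighted sum of $O(\log n)$ arrays with entries 0 and 1. Expanding the product gives polylogarithmically many such instances. This proves (2), and (b) follows.

Since $|\Gamma|\le n$, we may always take $\varepsilon=0$ in (2). Hence $\operatorname{ex}(\Phi_{G,K})\le\operatorname{ex}(\Phi_G)$ for every channel.

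Now let $K$ be transparent and let $\eta>0$. Given tables $T_v\subseteq[n]^{\deg v}$, fill every copy of $K$ with the instance from Definition 3.2. We get an $n'$-instance of $\Phi_{G,K}$ with $n'=O(n^{1+\eta})$ and the same number of solutions. Thus $\operatorname{ex}(\Phi_G)\le(1+\eta)\operatorname{ex}(\Phi_{G,K})$ for all $\eta>0$, which proves (a). ◀

Part (b) needs a graph whose exponent exceeds the size of its tables. We now show that such a graph exists as soon as any query is hard.

**Lemma 4.2.** *If $\operatorname{ex}(\Phi_G)=\Delta(G)$ for all $G$, then evaluation is almost linear.*

*Proof.* Let $\varphi$ be a CQ with atoms $R_1,\dots,R_p$, and fix an integer $\ell\ge2$. Given a database with $N$ tuples, let $n=\max\{2,\lceil N^{1/\ell}\rceil\}$. Number the distinct tuples that match each atom, and number the values of each variable. Each of these numbers has $\ell$ digits in base $n$.

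Introduce variables $t_{i,1},\dots,t_{i,\ell}$ for the digits of the tuple chosen for $R_i$. Introduce variables $u_{x,1},\dots,u_{x,\ell}$ for the digits of the value of $x$. For each $i$, each variable $x$ of $R_i$ and each $j\in[\ell]$, add a constraint on $t_{i,1},\dots,t_{i,\ell},u_{x,j}$. It says that the $t_{i,\cdot}$ form the number of a tuple for $R_i$, and that $u_{x,j}$ is the $j$-th digit of the value of $x$ in this tuple. The solutions of this system are in bijection with those of $\varphi$.

We turn the system into a network. Every constraint becomes a vertex. A variable with $s$ occurrences becomes a path on $s$ new vertices, and each of them is joined to one of the constraints that contain the variable. The table of a new vertex says that all its edges carry the same value. This preserves the number of solutions.

The resulting graph $G$ depends only on $\varphi$ and $\ell$, and $\Delta(G)=\ell+1$. The tables can be built in time $\tilde O(n^{\ell+1})$. By assumption we can evaluate $\Phi_G$ in time $O(n^{\ell+2})=O(N^{1+2/\ell})$. Since $\ell$ was arbitrary, the lemma follows. ◀

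## 5 Channels from matroids

In this section we associate channels with a matroid $M=(E,r)$ of rank $\rho$. Let $m_0$ be the maximum of 3 and the number of bases of $M$. For $m\ge m_0$, let $B_0,B_1,\dots,B_m$ be a list of bases, with repetitions, such that every basis occurs among $B_1,\dots,B_m$. Set $C=(m+1)\rho$.

The channel $K(M,m)$ has
$$X=\{x_0,\dots,x_m\},\qquad Y=Y_0\cup\dots\cup Y_m,\qquad Y_i=\{y_{i,e}\mid e\in B_i\}.$$
We write $X_{-i}=X\setminus\{x_i\}$. For $Z\subseteq Y$, let $\lambda(Z)$ be the set of all $e$ such that $y_{i,e}\in Z$ for some $i$.

There is one inner atom for each set of variables in the following table. An atom with *budget* $\beta$ has $c=\beta/C$.

| | variables | budget |
|---|---|---|
| (C1) | $\{x_i\}$, and $Y_i$, for all $i$ | $\rho$ |
| (C2) | $Y_i\cup X_{-i}$, for all $i$ | $m\rho$ |
| (C3) | $\{x_i,x_j\}\cup Y_i\cup Y_j$, for all $i\ne j$ | $3\rho$ |
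| (C4) | $Z\cup X_{-0}$, for all nonempty $Z\subseteq Y\setminus Y_0$ | $m\rho+r(\lambda(Z))$ |
| (C5) | $X\cup Y$ | $C$ |

In the intended solutions, $Y_i$ is the vector $\sum_{j\ne i}x_j$, written in the coordinates given by the basis $B_i$. The underlying configuration is known in matroid theory as a spike [15]. Its purpose is to make each $Y_i$ with $i\geq 1$ depend fully on $x_0$. The atoms (C4) then impose the dependencies of $M$.

**Theorem 5.1.** *Let $M$ be a matroid.*

*(a) If $M$ is not almost entropic, then $K(M,m)$ is narrow for every $m\ge m_0$.*

*(b) If $M$ is almost multilinear, then at least one of $K(M,m_0)$ and $K(M,m_0+1)$ is transparent.*

### 5.1 Narrow channels

Part (a) rests on the following lemma, which recovers $M$ from the two lower bounds at the ends of the channel.

**Lemma 5.2.** *Let $h$ be a polymatroid on $X\cup Y$ whose value on each inner atom is at most the budget of that atom. Assume that $h(X)=h(Y)=C$. Then there are distinct variables $(y_e)_{e\in E}$ in $Y$ such that*
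$$h(\{y_e\mid e\in S\}\mid X_{-0})=r(S)\qquad\text{for all }S\subseteq E.$$

*Proof.* By (C1) and $h(X)=C$, any $t$ of the variables $x_i$ together have value $t\rho$. The same holds for the sets $Y_i$. By (C2), $X_{-i}$ determines $Y_i$, and therefore
$$I(x_i;Y_iX_{-i})=0.\tag{3}$$
Let $L_i=\{x_i\}\cup Y_i$. Then $h(L_i)=2\rho$ by (3), and $h(L_j\mid L_i)\le\rho$ for $i\ne j$ by (C3).

**Claim 1.** *For distinct $i,j,l$ we have $I(L_i;L_j\mid L_l)=0$.*

*Proof.* Since $m\ge3$, there is a fourth index $t$. The union of all $L_u$ with $u\ne t$ contains $X_{-t}$ and $Y\setminus Y_t$. So it determines $Y$ and has value at least $(m+1)\rho$.

Besides $L_i,L_j,L_l$, this union involves $m-3$ sets $L_u$, and each adds at most $\rho$. Hence $h(L_iL_jL_l)\ge4\rho$. It follows that
$$I(L_i;L_j\mid L_l)=h(L_iL_l)+h(L_jL_l)-h(L_iL_jL_l)-h(L_l)\le3\rho+3\rho-4\rho-2\rho=0.\quad◀$$

**Claim 2.** *For $i\ne j$, the set $\{x_i,x_j\}\cup Y_i$ determines $Y_j$.*

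*Proof.* Choose a third index $l$. By monotonicity and the chain rule,
$$I(x_j;Y_i)\le I(Y_l;Y_i)+I(x_j;x_l\mid Y_l)+I(x_j;Y_i\mid L_l).$$
The first term is 0 because $h(Y_lY_i)=2\rho$. The second is at most $I(x_l;x_jY_l)$, which is 0 by (3). The third is 0 by Claim 1.

So $h(x_jY_i)=2\rho$, and (3) gives $h(x_ix_jY_i)=3\rho$. By (C3), adding $Y_j$ does not increase this value. ◀

Let $f=h(\cdot\mid X_{-0})$ and fix $i\ge1$. The set $Y_i\cup X_{-0}$ determines every $Y_j$ with $j\ge1$ by Claim 2, and it determines $Y_0$ by (C2). Its value is thus at least $C$. Since $h(X_{-0})=m\rho$, we get $f(Y_i)=\rho$.

By (C4), we have $f(Z)\le r(\lambda(Z))$ for all $Z\subseteq Y\setminus Y_0$. In particular, $f$ is at most 1 on single variables of $Y_i$. As $|Y_i|=\rho=f(Y_i)$, it is exactly 1 on each of them. Two variables $y_{i,e}$ and $y_{j,e}$ with $i,j\ge1$ have joint value at most 1, so they determine each other under $f$.

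Every $e\in E$ lies in some $B_i$ with $i\ge1$. Choose such an $i$ and set $y_e=y_{i,e}$. The polymatroid $S\mapsto f(\{y_e\mid e\in S\})$ does not depend on these choices. It is at most $r$, and its value on $B_i$ is $f(Y_i)=\rho$ for every $i\geq 1$. By Observation 2.3 it equals $r$. ◀

*Proof of Theorem 5.1 (a).* Assume that $K(M,m)$ is not narrow. Then for every $\nu\ge2$ there are an $n_\nu\geq 2$ and an $n_\nu$-instance whose fibre hypergraph has an independent set $\Theta_\nu$ with $|\Theta_\nu|>n_\nu^{1-1/\nu}$.

Let $H_\nu$ be the entropy function of a uniformly random tuple of $\Theta_\nu$, and let $h_\nu=C\cdot H_\nu/\log n_\nu$. On an inner atom with budget $\beta$, the tuple takes at most $n_\nu^{\beta/C}$ values. So $h_\nu$ respects all budgets. The tuples of $\Theta_\nu$ differ pairwise both on $X$ and on $Y$, so
$$h_\nu(X)=h_\nu(Y)\ge C(1-1/\nu).$$

All values of $h_\nu$ lie in $[0,C]$ by (C5). Hence a subsequence converges to an almost entropic polymatroid $h$ that satisfies the assumptions of Lemma 5.2. By that lemma, $r$ arises from $h$ by conditioning and restriction. So $M$ is almost entropic. ◀

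### 5.2 Transparent channels

For part (b) we first correct an approximate representation so that every basis gives an exact coordinate system.

**Lemma 5.3.** *Assume (1) for subspaces over a field $\mathbb F$, with $\eta<1/3$. Then there are $k$-dimensional subspaces $W_{i,e}\subseteq\mathbb F^{\rho k}$, one for each variable $y_{i,e}$, such that $\mathbb F^{\rho k}=\bigoplus_{e\in B_i}W_{i,e}$ for all $i$ and*
$$\dim\sum_{y_{i,e}\in Z}W_{i,e}\le k\,\big(r(\lambda(Z))+4\eta C\big)\qquad\text{for all }Z\subseteq Y.$$

*Proof.* The space $\sum_eW_e$ has dimension at most $(\rho+\eta)k$. So it has a linear map to $\mathbb F^{\rho k}$ whose kernel has dimension at most $\eta k$. Replace each $W_e$ by its image. Now the dimension of $\sum_{e\in S}W_e$ lies between $k(r(S)-2\eta)$ and $k(r(S)+\eta)$.

Fix $i$ and add up the spaces $W_e$ for $e\in B_i$ one at a time. Each step increases the dimension by at least $(1-3\eta)k$. So we can choose subspaces of these $W_e$, each of dimension $\lceil(1-3\eta)k\rceil\le k$, whose sum is direct. Extend them to $k$-dimensional spaces $W_{i,e}$ whose direct sum is $\mathbb F^{\rho k}$.

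Each $W_{i,e}$ exceeds a subspace of $W_e$ by at most $3\eta k$ dimensions. The sum over $Z$ therefore has dimension at most $k(r(\lambda(Z))+\eta+3\eta|Z|)$. Since $|Z|\le C$, the bound follows. ◀

*Proof of Theorem 5.1 (b).* For each $\eta=1/4,1/5,\dots$, choose subspaces over a finite field that satisfy (1). The characteristic of a field divides at most one of $m_0$ and $m_0+1$. So we can fix $m\in\{m_0,m_0+1\}$ such that $m\ne0$ in the chosen field for arbitrarily small $\eta$. We show that $K(M,m)$ is transparent.

Fix such an $\eta$, with field $\mathbb F$ and integer $k$, and apply Lemma 5.3. Let $U_{i,e}$ be a $k\times\rho k$ matrix whose rows form a basis of $W_{i,e}$. For each $i$, stacking the $U_{i,e}$ with $e\in B_i$ gives an invertible matrix. These finitely many matrices are constants of the algorithm.

Given $n$, let $d\ge1$ be minimal such that $q=|\mathbb F|^{kd}$ satisfies $q^C\ge n$. Then $q^C=O(n)$. Let each $x_i$ range over the $\rho k\times d$ matrices over $\mathbb F$, of which there are $q^\rho$. Define
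$$\sigma=\sum_{j=0}^mx_j,\qquad y_{i,e}=U_{i,e}(\sigma-x_i).$$

The map from $X$ to $Y$ is injective. Indeed, $Y_i$ determines $\sigma-x_i$, and these $m+1$ matrices add up to $m\sigma$. Since $m\ne0$ in $\mathbb F$, we recover $\sigma$ and then every $x_i$.

We count the values that each inner atom takes as $X$ varies.

- In (C1) there are at most $q^\rho$ values, and in (C5) there are $q^C$.
- In (C2), $Y_i$ is a function of $X_{-i}$, so there are $q^{m\rho}$ values.
- In (C3), all variables are functions of $x_i$, $x_j$ and $\sigma$, so there are at most $q^{3\rho}$ values.
- In (C4), fix one of the $q^{m\rho}$ values of $X_{-0}$. Every $y_{i,e}$ with $i\ge1$ then equals $U_{i,e}x_0$ plus a constant. By Lemma 5.3, $Z$ takes at most $q^{r(\lambda(Z))+4\eta C}$ values.

So an atom with budget $\beta\ge1$ takes at most $q^{\beta+4\eta C}\le q^{\beta(1+4\eta C)}$ values.

Choose $n$ distinct values $\mathbf x^1,\dots,\mathbf x^n$ of $X$, with images $\mathbf y^1,\dots,\mathbf y^n$. Define every relation of the channel as the projection of the $n$ assignments
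$$(a,X,Y,b)=(j,\mathbf x^j,\mathbf y^j,j),\qquad j\in[n].$$
This takes time $\tilde O(n)$. The result is an $n'$-instance for $n'=\lceil q^{C(1+4\eta C)}\rceil=O(n^{1+4\eta C})$.

In any solution with $a=j$, the atom $A$ forces $X=\mathbf x^j$, and (C5) forces $Y=\mathbf y^j$. By injectivity, $B$ then forces $b=j$. So the $n$ assignments above are the only solutions. As $\eta$ can be arbitrarily small, the channel is transparent. ◀

## 6 An optimal undecidability result

We now combine the preceding sections. The assumption under which we obtain undecidability is both necessary and sufficient.

**Theorem 6.1.** *For decision, and likewise for counting, the following statements are equivalent:*

1. *Evaluation is not almost linear.*
2. *There is a fixed sized query $\Phi_0$ such that it is undecidable whether a given sized query $\Phi$ satisfies $\operatorname{ex}(\Phi)=\operatorname{ex}(\Phi_0)$.*
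3. *It is undecidable whether two given sized queries have the same exponent.*

*Proof.* The implication from 2 to 3 is immediate. If evaluation is almost linear, then $\operatorname{ex}(\Phi)=c_{\max}$ for every $\Phi$, and these numbers can be compared. So 3 implies 1.

Now assume 1. By Lemma 4.2 there is a graph $G$ with $\operatorname{ex}(\Phi_G)>\Delta(G)$. Fix it and set $\Phi_0=\Phi_G$. Given a word $w$, compute the family $\mathcal F_w$ of Theorem 2.2. Then compute the queries $\Phi_{G,K(M,m)}$ for all $M\in\mathcal F_w$ and both $m\in\{m_0,m_0+1\}$, where $m_0$ depends on $M$.

If $w\ne1$, then some $M$ is almost multilinear. By Theorem 5.1 (b), one of the channels is transparent. By Theorem 4.1 (a), the corresponding query has exponent $\operatorname{ex}(\Phi_0)$.

If $w=1$, then no $M$ is almost entropic. By Theorem 5.1 (a), all the channels are narrow. By Theorem 4.1 (b), all the queries have exponent strictly below $\operatorname{ex}(\Phi_0)$.

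An algorithm for the problem in 2 would therefore solve the word problem. ◀

**Corollary 6.2.** *Assume that evaluation is not almost linear. Then there are no computable map $\mu$ from sized queries to $\mathbb Q$ and injective function $F$ such that $\operatorname{ex}(\Phi)=F(\mu(\Phi))$ for all $\Phi$.*

*Proof.* Otherwise we could compare exponents by comparing the values of $\mu$. ◀

The function $F$ need not be computable. So the corollary rules out submodular width with cardinality constraints, every real multiple of it, and every other measure that can be computed exactly by rational linear programming.

**Remark 6.3.** Statement 1 holds for both problems as soon as one Boolean query needs time $N^{1+\delta}$ for some $\delta>0$. For example, it suffices that triangle detection in sparse graphs is not almost linear. The proof does not have to find $G$ or its exponent, since $G$ is a constant of the reduction. It also applies to bounded-error randomized algorithms, after the usual amplification in the proof of Theorem 4.1.

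## 7 Entropic width

In this section all relations have the same size bound. The *submodular width* $\operatorname{subw}(\mathcal H)$ of a hypergraph $\mathcal H$ is
$$\sup_h\ \min_{\mathcal T}\ \max_{\chi\text{ bag of }\mathcal T}h(\chi).$$
Here $\mathcal T$ ranges over the tree decompositions of $\mathcal H$, and $h$ ranges over the polymatroids that are at most 1 on every edge. The *entropic width* $\operatorname{entw}(\mathcal H)$ is defined in the same way with $h$ almost entropic [2, 12]. The first of these is a computable rational number. We show that the second cannot be compared with it.

**Theorem 7.1.** *It is undecidable whether a given hypergraph $\mathcal H$ satisfies $\operatorname{entw}(\mathcal H)=\operatorname{subw}(\mathcal H)$.*

*Proof.* Let $M=(E,r)$ have rank $\rho\geq 2$ and bases $B_1,\dots,B_m$. Let $P=\{p_1,\dots,p_{2\rho}\}$, and write $P_j=\{p_1,\dots,p_j\}$. Let $Q=P\cup\{q_1,\dots,q_m\}$. The hypergraph $\mathcal H$ has vertex set $E\cup Q$ and the following edges:

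- all subsets of $Q$ of size $\rho$;
- $Z\cup P_{\rho-r(Z)}$ for all nonempty $Z\subseteq E$, and in particular $E$;
- $\{q_i,e\}$ for $e\in B_i$, and $\{p,e\}$ for $p\in P$ and $e\in E$.

We scale polymatroids so that they are at most $\rho$ on edges, and we set $\tau=|Q|+\rho$. We claim that $\operatorname{subw}(\mathcal H)=\tau/\rho$, and that $\operatorname{entw}(\mathcal H)=\tau/\rho$ if and only if $M$ is almost entropic. The theorem then follows from Theorem 2.2.

By Shearer's inequality, $h(Q')\le|Q'|$ for all $Q'\subseteq Q$ with $|Q'|\ge\rho$. For each $i$, the two bags $Q\cup B_i$ and $(Q\setminus\{q_i\})\cup E$ form a tree decomposition. Their values are at most $\tau$ and $\tau-1$, respectively. So both widths are at most $\tau/\rho$.

Next we show that every tree decomposition has a bag that contains $Q$ and a basis. The sets $Q$ and $E$ are cliques of the primal graph, so each lies in a bag. On the path from a bag containing $Q$ to a bag containing $E$, let $\chi$ be the last bag that contains $Q$. If $\chi$ is the end of the path, we are done. Otherwise the next bag misses some $q\in Q$. This vertex is adjacent to all elements of some basis. By connectedness, these elements lie in $\chi$.

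The polymatroid $h_0(Z)=|Z\cap Q|+r(Z\cap E)$ is at most $\rho$ on every edge, and it has value $\tau$ on such a bag. Hence $\operatorname{subw}(\mathcal H)=\tau/\rho$. If $M$ is almost entropic, then so is $h_0$, and $\operatorname{entw}(\mathcal H)=\tau/\rho$.

Conversely, let $\operatorname{entw}(\mathcal H)=\tau/\rho$. By compactness, the supremum is attained by an almost entropic $h$. The decompositions above force $h(Q\cup B_i)=\tau$ for all $i$. Thus $h(Q)=|Q|$ and $h(B_i\mid Q)=\rho$. For $j\le\rho$ we get $h(P_j)\ge h(Q)-h(Q\setminus P_j)\ge j$. Therefore
$$h(Z\mid Q)\le h(Z\mid P_{\rho-r(Z)})\le r(Z)\qquad\text{for all nonempty }Z\subseteq E.$$
By Observation 2.3, $h(\cdot\mid Q)$ equals $r$ on $E$. So $M$ is almost entropic. ◀

## 8 Conclusion

Unless all conjunctive queries are easy, their exact exponents under cardinality constraints cannot be described by a computable rational-valued width measure. Exact classifications thus have to restrict the queries or their constraints.

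Two restrictions are natural, and our proof of Theorem 6.1 covers neither. The first is a common size bound for all relations. The proof needs the tables of a network to be allowed more tuples than the inner atoms of its channels, and Theorem 7.1 concerns a width measure and not a running time. The second is bounded arity, in particular the case of subgraph patterns.

Finally, our results concern exact comparisons. They do not show that exponents are impossible to approximate to a prescribed precision.

## References

[1] M. Abo Khamis, X. Hu, and D. Suciu. Fast matrix multiplication meets the submodular width. arXiv:2412.06189.

[2] M. Abo Khamis, H. Q. Ngo, and D. Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? In *PODS*, 2017.

[3] M. Abo Khamis, H. Q. Ngo, and D. Suciu. Query optimization and evaluation via information theory: a tutorial. arXiv:2604.04893.

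[4] J. Alman, B. Li, N. Pant, K. Pratt, and R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.

[5] A. Atserias, M. Grohe, and D. Marx. Size bounds and query plans for relational joins. *SIAM J. Comput.*, 42(4), 2013.

[6] K. Bringmann and E. Gorbachev. Separations between submodular-like graph widths. arXiv:2611.17307.

[7] R. Dougherty, C. Freiling, and K. Zeger. Networks, matroids, and non-Shannon information inequalities. *IEEE Trans. Inf. Theory*, 53(6), 2007.

[8] A. Durand and S. Mengel. Structural tractability of counting of solutions to conjunctive queries. arXiv:1303.2059.

[9] A. Z. Fan, P. Koutris, and H. Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. In *ICALP*, 2023.

[10] N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.

[11] L. Kühne and G. Yashfe. On entropic and almost multilinear representability of matroids. *Duke Math. J.*; arXiv:2206.03465.

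[12] M. Lanzinger, T. C. Merkl, and D. Suciu. Separating notions of graph width: the adaptive, normal, linear, entropic, and submodular width. arXiv:2609.40018.

[13] C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. arXiv:2205.11461.

[14] D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. *J. ACM*, 60(6), 2013.

[15] J. Oxley. *Matroid Theory*. Oxford University Press, 2nd edition, 2011.

[16] G. Yashfe. On the recognition problem for limits of entropy functions. arXiv:2509.06302.

[17] R. W. Yeung. *Information Theory and Network Coding*. Springer, 2008.
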